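# A Short Proof of the Stability Theorems for Fork-Join Systems with Redundancy and Heterogeneous Servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $(n,k)$ fork-join system in which a job sends one task to each of $n$ servers and leaves when $k$ of them are finished. Gao, Iravani, and Perry (2026) found the maximal stability region of this system and gave criteria under which static and dynamic allocations of capacity attain it. Their proof projects the system onto one without redundancy and then couples sample paths in a Schur-type order.

We give a direct proof of the same theorems. Number the jobs from youngest to oldest, and add up each job's number multiplied by the number of completions it still needs. The drift of this sum can be written down exactly, and Foster's criterion gives stability. A flow balance gives instability. The same two steps determine the stability region of every static allocation, and show that the known sufficient criterion for a maximal design is also necessary.

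*Key words:* fork-join systems; redundancy; stability; capacity allocation; Foster's criterion

## 1. Introduction

We study fork-join systems with redundancy (FJR). An $(n,k)$ system has $n$ stations, each serving its own queue in first-come-first-served (FCFS) order. Every job places one task at every station. When $k$ of these tasks are finished, the job leaves and its other tasks are cancelled. A standard application is coded storage, where any $k$ of $n$ stored blocks determine a file (Joshi et al. 2014).

**Heterogeneity and capacity allocation.** The servers share one unit of capacity, which need not be divided equally. A *static* policy divides it once. A *dynamic* policy may divide it differently in every state.

### 1.1. Stability of FJR Systems

Let $\lambda$ be the arrival rate of jobs and let $\rho:=k\lambda$. Gao, Iravani, and Perry (2026), cited below as GIP, prove that some policy stabilizes the system if and only if $\rho<1$ (their Theorem 1). They call a policy *maximal* if it is stable for all $\rho<1$, and give two criteria for this property.

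**Maximal design.** A static policy is maximal if no server gets more than $1/k$ (their Theorem 3).

**Maximal control.** A dynamic policy is maximal if, in every state and for every $j<k$, the $j$ shortest queues together get at most $j/k$ (their Theorem 4).

Our proof rests on two observations. First, when jobs are numbered from the youngest, a server with queue length $q_i$ is working on job number $q_i$, and a departure never changes the number of another job. Second, under either criterion, a job that needs $r$ more completions has at least $r/k$ of the capacity at the stations that have not finished it. The first observation gives an exact drift formula, and the second shows that the drift is negative outside a finite set.

### 1.2. Contributions

1. ***A direct proof.*** We prove the three theorems above with their original hypotheses and conclusions, including instability at $\rho=1$. The argument uses no projection, coupling, stochastic order or comparison system, and no result of GIP. Its only general tools are flow balance across a cut and Foster's criterion, whose short proof is included.

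2. ***The exact region for static policies.*** We find the stability region of every static allocation. It follows that the maximal-design criterion is necessary as well as sufficient.

GIP also obtain a pathwise comparison between policies as an intermediate step. Our argument bypasses that comparison and does not reprove it.

### 1.3. Notation

We write $\llbracket a,b\rrbracket$ for the set of integers from $a$ to $b$, $|J|$ for the size of a set $J$, and $x^+:=\max\{x,0\}$. Vectors are bold, and $\mathbf 0$ is the zero vector. The set of probability vectors in $\mathbb R^n$ is $\Delta^n$. Empty sums are zero.

### 1.4. Organization

Related work is discussed in §2, and the model is defined in §3. In §4 we prove one stability lemma and one instability lemma, and deduce the maximal stability region. We apply the lemmas to static policies in §5 and to dynamic policies in §6, and summarize in §7. The proofs of Foster's criterion and of the exact static region are in §8.

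## 2. Literature Review

**FJR systems.** The closest work is GIP, to whom the capacity-allocation model and the three theorems are due. They tabulate the transitions of the queue process and project it onto its $k$ smallest coordinates. They then show that a generalized Schur-convex order (see Moyal and Perry 2022) is preserved by suitably matched service completions. This lets them couple the projected process with simpler systems whose stability is known. We know of no other proof of their criteria.

For identical servers, Joshi et al. (2014, Lemma 1) obtain the necessary condition $\rho<1$ by counting the tasks that are not cancelled. Our instability lemma is a version of that count. Parag et al. (2017) and Badita et al. (2019) classify jobs by their number of finished tasks, and so represent the system with identical servers as a tandem of queues with pooled service. That representation uses the nesting of the sets of stations that have finished successive jobs; see Badita et al. (2021, §III). We use the same nesting, and we claim no novelty for the case of identical servers.

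**Flexible capacity allocation.** Throughput-maximizing allocation of flexible servers is studied by Andradóttir et al. (2003) and, for networks with fork and join operations but no cancellation, by Pedarsani et al. (2017).

**Drift and balance methods.** The drift criterion is due to Foster (1953). Its use with quadratic functions of queue lengths is standard in network control, notably since Tassiulas and Ephremides (1992). Our function is of this kind (Remark 1), written job by job so that cancellations need no separate treatment. Flow balance across a cut is also classical (Kelly 1979, Lemma 1.4).

## 3. The Model

The model is that of GIP. Fix $2\le k\le n$. Jobs arrive in a Poisson stream of rate $\lambda$, and task sizes are independent exponential variables with mean $1$. Each station serves its tasks in FCFS order, without idling, at a rate equal to its current capacity. At the moment a job has $k$ finished tasks, all its tasks are removed, including any in service. The total capacity is normalized to $1$.

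### 3.1. Capacity-Allocation Policies

Let $q_i$ be the number of unfinished tasks at station $i$, counting the one in service, and let $\mathbf q=(q_1,\dots,q_n)$. An *admissible policy* is any map $\mathbf q\mapsto\boldsymbol\gamma(\mathbf q)\in\Delta^n$, where $\gamma_i(\mathbf q)$ is the capacity of station $i$ in state $\mathbf q$. The policy is *static* if $\boldsymbol\gamma(\mathbf q)\equiv\mathbf d$ for some $\mathbf d\in\Delta^n$.

### 3.2. A Markov Chain Representation

Number the jobs present $1,\dots,z$ **from the youngest to the oldest**. By FCFS, the unfinished tasks at station $i$ belong to jobs $1,\dots,q_i$. Hence a nonempty station $i$ is working on job $q_i$, and the set of stations that have finished job $m$ is

$$F_m:=\{i:q_i<m\},\qquad m\in\llbracket1,z\rrbracket .$$

Since job $m$ is still present, $|F_m|\le k-1$. In particular, some station has not finished job $z$, so $z=\max_i q_i$.

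Thus $\mathbf q$ determines the whole configuration, and the queue process $\mathbf Q$ is a continuous-time Markov chain on

$$\mathbb S:=\bigl\{\mathbf q\in\mathbb Z_+^n:\ \text{at most $k-1$ coordinates of $\mathbf q$ are smaller than }\max_i q_i\bigr\}.$$

A job arrives at rate $\lambda$, and each nonempty station $i$ finishes job $q_i$ at rate $\gamma_i(\mathbf q)$. We write $\mathcal A$ for the generator. The total jump rate is at most $\lambda+1$.

*Only the oldest job can depart.* Indeed, if station $i$ finishes a job $m<z$, then $F_m\cup\{i\}\subseteq F_z$, so that job still has at most $k-1$ finished tasks.

### 3.3. The Traffic Intensity and the Maximal Stability Region

We call the system *stable* if $\mathbf Q$ reaches $\mathbf 0$ in finite expected time from every state. For $\lambda>0$, this makes $\mathbf 0$ a positive recurrent state and gives a unique stationary distribution. GIP speak of positive recurrence, with regeneration at $\mathbf 0$. A policy may starve some stations, so $\mathbf Q$ need not be irreducible, but the choice of convention does not matter here: whenever we prove instability, we show that there is no stationary distribution at all.

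The *stability region* of a policy is the set of $\rho=k\lambda\ge0$ for which the system is stable. The *maximal stability region* is the union of these sets over all admissible policies. A policy is *maximal* if its region equals that union.

**Theorem 1** (GIP, Theorem 1). *The maximal stability region of the $(n,k)$ system is $[0,1)$.*

The proof is in §4.3.

## 4. The Remaining Completions

### 4.1. Two Counting Functions

Job $m$ needs $r_m:=k-|F_m|\ge1$ more completions. Define

$$w(\mathbf q):=\sum_{m=1}^z r_m,\qquad \ell(\mathbf q):=\sum_{m=1}^z m\,r_m .$$

**Proposition 1.** *In state $\mathbf q$, an arrival raises $w$ by $k$ and raises $\ell$ by $k+w(\mathbf q)$. A completion at station $i$ lowers $w$ by $1$ and lowers $\ell$ by $q_i$. Consequently,*

$$\mathcal A\ell(\mathbf q)=\rho+\lambda w(\mathbf q)-\sum_{i=1}^n\gamma_i(\mathbf q)\,q_i. \tag{1}$$

*Proof.* An arriving job takes number $1$ and needs $k$ completions, and every other job's number goes up by one.

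A completion at station $i$ lowers $r_{q_i}$ by one and changes no other $r_m$. If $r_{q_i}$ becomes $0$, the job departs. Its terms in $w$ and $\ell$ are then already zero, and since it is the oldest job, no other job is renumbered.

Multiplying the changes in $\ell$ by their rates gives (1), where empty stations contribute zero. ∎

**Remark 1.** If $x_1,\dots,x_k$ are the $k$ smallest queue lengths, then $r_m=|\{s:x_s\ge m\}|$. Hence $w=\sum_s x_s$ and $\ell=\sum_s x_s(x_s+1)/2$. So $\ell$ is the usual quadratic function of the coordinates that GIP's projection retains. We do not use this fact.

### 4.2. Stability and Instability

We use the following standard form of Foster's criterion, proved in §8.1.

**Lemma 1** (Foster's criterion). *Suppose that $\mathbf 0$ is accessible from every state, and that some $g:\mathbb S\to\mathbb R_+$ satisfies $\mathcal Ag\le-1$ outside a finite set. Then the system is stable.*

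**Lemma 2** (stability). *Let $\theta>\lambda$. Suppose that*

$$\sum_{i\notin F_m}\gamma_i(\mathbf q)\ \ge\ \theta\,r_m\qquad\text{for all }\mathbf q\in\mathbb S\text{ and }m\in\llbracket1,z\rrbracket . \tag{2}$$

*Then the system is stable.*

*Proof.* Sum (2) over $m$. Station $i$ appears on the left for exactly the $q_i$ jobs it has not finished, so

$$\sum_{i=1}^n\gamma_i(\mathbf q)\,q_i\ \ge\ \theta\,w(\mathbf q). \tag{3}$$

By (1) and (3),

$$\mathcal A\ell\ \le\ \rho-(\theta-\lambda)\,w .$$

The right side is at most $-1$ outside a finite set, because $w(\mathbf q)\ge z=\max_iq_i$.

By (3), in every state other than $\mathbf 0$ some nonempty station has positive capacity. A completion there lowers $w$ by one, so $\mathbf 0$ is accessible from every state. Lemma 1 applies with $g=\ell$. ∎

**Lemma 3** (instability). *Let $\lambda>0$, and let $f:\mathbb S\to\mathbb Z_+$. Suppose that every arrival raises $f$ by the same integer $a\ge1$, and that every completion lowers $f$ by $0$ or $1$. Suppose also that, in each state, the completions that lower $f$ have total rate at most $c$. If $\mathbf Q$ has a stationary distribution, then $a\lambda<c$.*

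*Proof.* Let $p$ be a stationary distribution, and let $\delta(\mathbf q)\le c$ be the rate at which $f$ falls in state $\mathbf q$. For each integer $N\ge0$, the stationary flows out of and into the set $\{f\le N\}$ are equal:

$$\lambda\,p(N-a<f\le N)=\sum_{\mathbf q:\,f(\mathbf q)=N+1}p(\mathbf q)\,\delta(\mathbf q).$$

Sum over $N$. Each state is counted $a$ times on the left, and $\delta=0$ wherever $f=0$. Hence $a\lambda=\sum_{\mathbf q}p(\mathbf q)\delta(\mathbf q)$.

Let $\mathbf q^*$ minimize $f$ on the support of $p$. The chain cannot leave that support, so $\delta(\mathbf q^*)=0$. Therefore $0<a\lambda\le c\,(1-p(\mathbf q^*))$, which gives $a\lambda<c$. ∎

### 4.3. Proof of Theorem 1

Let $\rho\ge1$ and take any admissible policy. By Proposition 1, Lemma 3 applies with $f=w$, $a=k$ and $c=1$. Hence there is no stationary distribution, and the system is unstable.

Let $\rho<1$ and give every server capacity $1/n$. The left side of (2) is

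$$1-\frac{|F_m|}{n}\ \ge\ 1-\frac{|F_m|}{k}=\frac{r_m}{k}.$$

Lemma 2 with $\theta=1/k>\lambda$ shows that the system is stable. ∎

## 5. Maximal Static Policies

Fix a static allocation $\mathbf d\in\Delta^n$, and let $d_M:=\max_id_i$.

### 5.1. Maximal-Design Criterion

**Theorem 2** (GIP, Theorem 3). *The static policy $\mathbf d$ is maximal whenever $d_M\le1/k$.*

*Proof.* The stations in $F_m$ hold at most $|F_m|/k$ of the capacity, so the others hold at least $r_m/k$. Thus (2) holds with $\theta=1/k$, and Lemma 2 gives stability for every $\rho<1$. By Theorem 1, the policy is maximal. ∎

### 5.2. The Exact Stability Region

The same two lemmas settle every static allocation. Label the servers so that $d_1\ge\dots\ge d_n$, and let

$$\theta(\mathbf d):=\min_{0\le j\le k-1}\frac{d_{j+1}+\dots+d_n}{k-j}.$$

**Theorem 3.** *For $\lambda>0$, the static policy $\mathbf d$ is stable if and only if $\lambda<\theta(\mathbf d)$. In particular, it is maximal if and only if $d_M\le1/k$.*

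The proof is in §8.2. The formula expresses a simple constraint: the $j$ fastest servers supply at most $j$ of a job's $k$ completions, so the others must supply at least $k-j$.

For example, a $(3,2)$ system with $\mathbf d=(0.6,0.2,0.2)$ is stable exactly when $\rho<0.8$. When $n=k$, the formula reduces to the familiar condition $\lambda<\min_id_i$.

## 6. Maximal Dynamic Policies

For $\mathbf q\in\mathbb S$, let $\sigma_1,\dots,\sigma_n$ list the stations in nondecreasing order of queue length, with ties broken by index.

**Theorem 4** (GIP, Theorem 4). *An admissible policy has stability region $[0,1)$, and so is maximal, whenever*

$$\sum_{i=1}^{j}\gamma_{\sigma_i}(\mathbf q)\le\frac jk\qquad\text{for all }\mathbf q\in\mathbb S\text{ and }j\in\llbracket1,k-1\rrbracket . \tag{4}$$

*Proof.* Fix a state and a job $m$, and let $j:=|F_m|\le k-1$. Every queue in $F_m=\{i:q_i<m\}$ is strictly shorter than every queue outside it, so $F_m=\{\sigma_1,\dots,\sigma_j\}$. By (4), or trivially if $j=0$, the stations outside $F_m$ hold at least $1-j/k=r_m/k$ of the capacity.

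Thus (2) holds with $\theta=1/k$, and Lemma 2 gives stability for every $\rho<1$. Theorem 1 gives instability for $\rho\ge1$. ∎

## 7. Summary and Future Research

The stability theorems for the $(n,k)$ system follow from two counts. The number $w$ of outstanding completions rises at rate $\rho$ and falls at rate at most $1$, which rules out $\rho\ge1$. Under either maximality criterion, the weighted count $\ell$ has drift at most $\rho-(1-\rho)w/k$, which gives stability for $\rho<1$. For static policies, the same reasoning yields the exact stability region.

**Directions for future research.** Condition (2) is imposed in every state, so it does not describe dynamic policies that achieve maximality by averaging over states. It would be useful to characterize those policies. The argument also depends on exponential task sizes, for which the completion rate of a busy server equals its capacity. Other distributions would need a further idea.

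## 8. Remaining Proofs

### 8.1. Proof of Lemma 1

Uniformize $\mathbf Q$ at rate $\lambda+1$. This gives a discrete-time chain $(X_t)$ with transition operator $P=I+\varepsilon\mathcal A$, where $\varepsilon:=1/(\lambda+1)$. By assumption, there are a finite set $K$ and a constant $b\ge0$ such that

$$Pg-g\le-\varepsilon+b\,\mathbf 1_K .$$

Let $\tau$ be the first time that $X_t=\mathbf 0$. Only finitely many states can be reached in $T$ steps, so we may sum this inequality along the path up to time $\min(\tau,T)$ and take expectations. Since $g\ge0$,

$$\varepsilon\,\mathbb E_{\mathbf q}\min(\tau,T)\ \le\ g(\mathbf q)+b\,\mathbb E_{\mathbf q}\sum_{t<\tau}\mathbf 1_K(X_t).$$

From each state of $K\setminus\{\mathbf 0\}$, the chain has a positive probability of reaching $\mathbf 0$ before returning. Each such state is therefore visited a finite expected number of times before $\tau$, and the right side is finite. Letting $T\to\infty$ gives $\mathbb E_{\mathbf q}\tau<\infty$. The expected hitting time in continuous time is $\varepsilon\,\mathbb E_{\mathbf q}\tau$. ∎

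### 8.2. Proof of Theorem 3

Suppose that $\lambda<\theta(\mathbf d)$. If $|F_m|=j$, the stations outside $F_m$ have total capacity at least

$$d_{j+1}+\dots+d_n\ \ge\ \theta(\mathbf d)\,(k-j)=\theta(\mathbf d)\,r_m .$$

Lemma 2 gives stability.

Conversely, suppose that a stationary distribution exists. Fix $j\in\llbracket0,k-1\rrbracket$, let $J:=\llbracket1,j\rrbracket$, and define

$$f(\mathbf q):=\sum_{m=1}^z\bigl(k-j-|F_m\setminus J|\bigr)^+ .$$

An arrival adds one term, equal to $k-j$. A completion at a station in $J$ changes no term, and a completion outside $J$ lowers one term by $0$ or $1$. If a completion makes a job depart, then $k$ stations have finished that job, at least $k-j$ of them outside $J$. Its term is then zero, so removing it does not affect $f$.

Lemma 3 therefore applies with $a=k-j$ and $c=d_{j+1}+\dots+d_n$. It gives $(k-j)\lambda<d_{j+1}+\dots+d_n$ for every $j\in\llbracket0,k-1\rrbracket$, that is, $\lambda<\theta(\mathbf d)$.

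Finally, if $d_M>1/k$, the term $j=1$ gives $\theta(\mathbf d)\le(1-d_M)/(k-1)<1/k$. The system is then unstable for some $\rho<1$, so the policy is not maximal. Together with Theorem 2, this proves the last assertion. ∎
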